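\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Soluble subgroups and the generalized Fitting height]{Soluble subgroups and the generalized Fitting height of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite groups, generalized Fitting height, soluble subgroups, Frattini argument, simple groups}
\subjclass[2020]{20D25, 20D30, 20D06, 20D45}

\begin{abstract}
The generalized Fitting height $h^*(G)$ of a finite group $G$ is the length of a shortest normal series of $G$ with quasinilpotent factors. Detomi and Shumyatsky asked whether $G$ always contains a soluble subgroup of Fitting height $h^*(G)$. We show that it does.

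Thus, if all soluble subgroups of $G$ have Fitting height at most $k$, then $h^*(G)\leq k$. This is best possible, and it replaces a bound that was exponential in $k$.

The proof depends on the classification of finite simple groups. It shows that the result also holds modulo the largest normal $p$-subgroup, for every prime $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. The generalized Fitting subgroup $F^*(G)$ is generated by the Fitting subgroup $F(G)$ and the quasisimple subnormal subgroups of $G$. The group is called quasinilpotent if $F^*(G)=G$. Put
\[
F_0^*(G)=1,\qquad F_{i+1}^*(G)/F_i^*(G)=F^*(G/F_i^*(G))\quad\text{for $i\geq0$.}
\]
The number of steps this series needs to reach $G$ is the generalized Fitting height $h^*(G)$. For a soluble group it is the usual Fitting height $h(G)$.

Bounds for length parameters of this kind are the standard way of reducing a problem to nilpotent and simple groups. They were used in this way by Hall and Higman \cite{HH} for the restricted Burnside problem and by Wilson \cite{Wilson} for compact torsion groups. More recent results on $h^*(G)$ can be found in \cite{KS,GT}. Since much more is known about the Fitting height of soluble groups, one would like to read $h^*(G)$ off the soluble subgroups of $G$.

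Detomi and Shumyatsky proved that if every soluble subgroup of $G$ has Fitting height at most $k$, then $h^*(G)$ is bounded by a function of $k$ \cite[Theorem 1.3]{DS}. Their function is exponential, and they asked whether in fact $h^*(G)\leq k$ \cite[Problem 1.4]{DS}. For the related nonsoluble length, subgroups of a restricted shape that realize the length of the whole group were found by Fumagalli, Leinen and Puglisi \cite{FLP}. Here we answer the question of Detomi and Shumyatsky.

\begin{theorem}\label{main1}
Every finite group $G$ contains a soluble subgroup $H$ such that $h(H)=h^*(G)$.
\end{theorem}

One cannot ask for a larger Fitting height, however many nonabelian layers $G$ has (see Subsection \ref{example}). It is shown in \cite[Section 3]{DS} that every finite soluble group has a subgroup of the same Fitting height generated by two conjugate elements. So the theorem has the following consequence.

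\begin{corollary}
Every finite group $G$ has elements $x,g$ such that $\langle x,x^g\rangle$ is soluble of Fitting height $h^*(G)$.
\end{corollary}

Theorem \ref{main1} is not suited to induction. Suppose that $F^*(G)$ is a $p$-group. A soluble subgroup of $G/F^*(G)$ whose lowest layer is also a $p$-group gains no height when it is lifted to $G$. We therefore prove that the lowest layer can be made to involve a prime other than $p$.

\begin{theorem}\label{main2}
Let $p$ be a prime. Every finite group $G$ contains a soluble subgroup $H$ such that $h(H/O_p(H))\geq h^*(G/O_p(G))$.
\end{theorem}

As in \cite{DS}, a nonabelian chief factor is removed by passing to a supplement. In \cite{DS} the supplement is the normalizer of a Sylow $2$-subgroup, and some height may be lost at each step. To lose nothing, we let the supplement depend on the prime occurring below the chief factor, on the prime occurring above it, and on the outer automorphisms induced on the simple factors. The classification is used to show that a good choice always exists. The group $U_3(8)$ needs a separate argument, in which the subgroup we construct is not a supplement.

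All groups in the paper, apart from algebraic groups, are finite. We write $\gamma_\infty(H)$ for the nilpotent residual of $H$ and $O^s(H)$ for the subgroup generated by the $s'$-elements of $H$. A nonabelian simple group $S$ is identified with its group of inner automorphisms. For $\eps=\pm1$, the symbol $L_n^\eps(q)$ stands for $L_n(q)$ or $U_n(q)$, and $E_6^\eps(q)$ for $E_6(q)$ or ${}^2E_6(q)$, respectively.

\section{Preliminaries}

For a soluble group $H$ put $R_0(H)=H$ and $R_{i+1}(H)=\gamma_\infty(R_i(H))$. An epimorphism $H\to K$ maps $R_i(H)$ onto $R_i(K)$, and $R_i(K)\leq R_i(H)$ whenever $K\leq H$. Given a prime $p$, write $h_p(H)=h(H/O_p(H))$. Then
\[
h_p(H)\geq n+1\quad\text{if and only if}\quad R_n(H)\text{ is not a $p$-group.}
\]
For an arbitrary group $G$ let $\sigma_p(G)$ be the maximum of $h_p(H)$ over the soluble subgroups $H$ of $G$.

The first part of the next lemma is well known. The second is obtained as in \cite[Lemma 3.2(i)]{AS}.

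\begin{lemma}\label{frattini}
Let $N$ be a normal subgroup of $G$.
\begin{itemize}
\item[(i)] Every soluble subgroup of $G/N$ is the image of a soluble subgroup of $G$.
\item[(ii)] $\sigma_p(G/N)\leq\sigma_p(G)$ for every prime $p$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $K/N$ be soluble, and let $H$ be minimal subject to $HN=K$. Then $H\cap N$ lies in the Frattini subgroup of $H$, so $H$ is soluble. Moreover $h_p(K/N)\leq h_p(H)$.
\end{proof}

All our lower bounds come from the following observation.

\begin{lemma}\label{coprime}
Let $X$ and $B$ be subgroups of some group, with $X$ soluble and normalized by $B$. Let $V\trianglelefteq U\leq B$, where $U/V$ is an $r$-group for a prime $r$. Suppose that an $r'$-element $x\in R_i(X)$ normalizes $U$ and $V$ and acts nontrivially on $U/V$. Then $r$ divides $|R_{i+1}(X)|$.
\end{lemma}
\begin{proof}
Otherwise $R_i(X)$ has a normal $r$-complement $K$. It contains $x$ and is normalized by $B$. Hence $[U,x]\leq K\cap U\leq V$, a contradiction.
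\end{proof}

We use the basic properties of quasinilpotent groups from \cite[X.13]{HB}. This class is closed under normal subgroups, quotients and subdirect products. Hence every group $G$ has a smallest normal subgroup $K(G)$ with quasinilpotent quotient. Put $K_0(G)=G$ and $K_{i+1}(G)=K(K_i(G))$. For a normal subgroup $N$ we then have $h^*(G/N)\leq n$ if and only if $K_n(G)\leq N$. Recall also that $C_G(F^*(G))\leq F(G)$, and that $F^*(G)/F(G)$ is a direct product of nonabelian minimal normal subgroups of $G/F(G)$. We include a proof of the following standard fact.

\begin{lemma}\label{inner}
Let $D$ be a normal subgroup of $G$ which centralizes every chief factor of $G$ below $F(G)$ and induces inner automorphisms on $F^*(G)/F(G)$. Then $D\leq F^*(G)$.
\end{lemma}
\begin{proof}
Write $F=F(G)$ and $F^*=F^*(G)$. Since $F^*$ itself satisfies the hypotheses, we may assume that $F^*\leq D$. Then $D=F^*C$, where $C=C_D(F^*/F)$. The group $C$ stabilizes a normal series of $F^*$, so $C/C_C(F^*)$ is nilpotent by Kaloujnine's theorem \cite[III.2.9]{Hupp}. Further, $C_C(F^*)\leq F$, and $F$ lies in the hypercentre of $C$. Thus $C$ is a nilpotent normal subgroup of $G$, and $D=F^*$.
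\end{proof}

\section{Supplements to a minimal normal subgroup}\label{section3}

In this section the construction of soluble subgroups is reduced to a question about a single simple group. We assume throughout that $G$ has a nonabelian minimal normal subgroup $N=S_1\times\dots\times S_n$, with the $S_i$ simple, such that $C_G(N)=1$ and $\bar G=G/N$ is soluble.

Put $S=S_1$, and let $\Lambda\leq\Aut(S)$ be the group induced by $N_G(S)$. Let $\Pi$ be the transitive permutation group induced by $G$ on $\{S_1,\dots,S_n\}$, and let $j=h(\Pi)$. The subgroup $R_j(\bar G)$ fixes every $S_i$, so it embeds in $\Out(S_1)\times\dots\times\Out(S_n)$. By transitivity its $n$ projections are isomorphic. Denote its projection to $\Out(S)$ by $A$. Then
\begin{equation}\label{height}
h(\bar G)=j+h(A).
\end{equation}

We also fix a prime $s$. If $j\geq1$ and the nontrivial nilpotent group $R_{j-1}(\Pi)$ has prime-power order, then $s$ is the prime dividing that order. In all other cases $s$ is any prime not dividing $|\Aut(S)|$.

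\begin{lemma}\label{extract}
We have $A\leq O^s(\Out(S))$. Let $M$ be a soluble subgroup of $\Aut(S)$ with $\Lambda\leq SM$, and put $B=M\cap S$. Then there is a subgroup $X\leq M$ such that
\begin{itemize}
\item[(i)] $X$ is normalized by $B$, contains $O^s(B)$, and satisfies $XS/S=A$;
\item[(ii)] if $R_i(X)$ is not a $p$-group, then $\sigma_p(G)\geq j+i+1$.
\end{itemize}
\end{lemma}
\begin{proof}
The first assertion is trivial if $s$ does not divide $|\Aut(S)|$. Otherwise $R_{j-1}(\Pi)$ is an $s$-group, so the $s'$-elements of $R_{j-1}(\bar G)$ fix $S$ and induce $s'$-elements of $\Out(S)$. The subgroup they generate contains $R_j(\bar G)$, and so $A\leq O^s(\Out(S))$.

Choose $g_1=1,g_2,\dots,g_n\in G$ with $S^{g_i}=S_i$, and use these elements to identify each $S_i$ with $S$. This embeds $G$ in $\Lambda\wr\Sym(n)$, which is contained in $N(M\wr\Sym(n))$. Let $H=G\cap(M\wr\Sym(n))$. Then $G=NH$, and $H\cap N$ is the direct product of $n$ copies of $B$. In particular, $H$ is soluble and contains $B$.

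The subgroup $R_j(H)$ normalizes $S$. Let $X\leq M$ be the group of automorphisms it induces on $S$. Then $B$ normalizes $X$ and $XS/S=A$. Since $R_i(X)$ is an image of $R_{j+i}(H)$, part (ii) holds.

It remains to show that $O^s(B)\leq X$. If $j=0$, then $n=1$ and $X=H\geq B$. Let $j\geq1$, and let $t$ be a prime dividing $|R_{j-1}(\Pi)|$. The Sylow $t$-subgroup of $R_{j-1}(\Pi)$ is a nontrivial normal subgroup of $\Pi$, so it has no fixed points. Hence there is a $t$-element $x\in R_{j-1}(H)$ with $S^x\neq S$.

Take a $t'$-element $b\in B$. As $b$ and $b^x$ commute, $[b,x]=b^{-1}b^x$ is a $t'$-element. On the other hand, the image of $x$ lies in a normal $t$-subgroup of $H/R_j(H)$, and so does the image of $[b,x]$. Therefore $[b,x]\in R_j(H)$. This element acts on $S$ as $b^{-1}$, which proves that $O^t(B)\leq X$.

If $|R_{j-1}(\Pi)|$ has only one prime divisor, we are done. If it has two, say $t_1$ and $t_2$, then $B=O^{t_1}(B)O^{t_2}(B)\leq X$.
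\end{proof}

\section{Results on simple groups}

Throughout this section $S$ is a nonabelian simple group, $p$ and $s$ are primes, $A$ is a subgroup of $O^s(\Out(S))$, and $e=h(A)$. By the classification, $\Out(S)$ is soluble.

A \emph{soluble supplement} is a soluble subgroup $M$ of $\Aut(S)$ with $SM=\Aut(S)$. Given $M$, we write $B=M\cap S$ and call a subgroup $X\leq M$ \emph{admissible} if it has the properties in Lemma \ref{extract}(i). We call $M$ \emph{suitable} if, for every admissible $X$, the group $R_e(X)$ is not a $p$-group. The section is devoted to the following result.

\begin{proposition}\label{simple}
A suitable soluble supplement exists, except possibly when $S\cong U_3(8)$ and $p=e=2$.
\end{proposition}

Supplements will be built as follows. Suppose that $SJ=\Aut(S)$ and that $J$ normalizes a soluble subgroup $B_0\leq S$. By Lemma \ref{frattini}(i), $J$ contains a soluble supplement $M_0$. Then $B_0M_0$ is a soluble supplement containing $B_0$.

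\subsection{Sylow normalizers}

Let $r$ and $t$ be distinct primes, and let $P$ be a Sylow $r$-subgroup of $S$. We call the pair $(r,t)$ \emph{active} if $t$ divides $|N_S(P):C_S(P)|$.

\begin{lemma}\label{sylow}
A suitable supplement exists if $e=0$. It also exists if $e=1$ and there is an active pair $(r,t)$ with $r\neq p$ and $t\neq s$.
\end{lemma}
\begin{proof}
Let $e=0$. By Burnside's $p^aq^b$-theorem, $|S|$ has a prime divisor $r\notin\{p,s\}$. By the Frattini argument some soluble supplement contains a Sylow $r$-subgroup of $S$. That Sylow subgroup lies in every admissible $X$.

Let $e=1$. Choose a Sylow $r$-subgroup $P$ of $S$ and a Sylow $t$-subgroup $P_1$ of $N_S(P)$. Two applications of the Frattini argument show that $N_{\Aut(S)}(P)\cap N_{\Aut(S)}(P_1)$ supplements $S$. So some soluble supplement contains $PP_1$. An admissible $X$ contains $P_1$, which does not centralize $P$. By Lemma \ref{coprime}, $r$ divides $|R_1(X)|$.
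\end{proof}

\begin{lemma}\label{fusion}
Let $r$ be a prime dividing $|S|$ and $a$ an integer such that every element $z\in S$ of order $r$ is conjugate in $S$ to $z^a$. Then $(r,t)$ is active for every prime $t$ dividing the multiplicative order of $a$ modulo $r$.
\end{lemma}
\begin{proof}
Take $z$ of order $r$ in the centre of a Sylow $r$-subgroup $P$. By Burnside's fusion lemma \cite[IV.2.5]{Hupp}, $z^g=z^a$ for some $g\in N_S(P)$. The order of $g$ modulo $C_S(P)$ is then divisible by $t$.
\end{proof}

\begin{lemma}\label{sporadic}
Proposition \ref{simple} holds for the alternating groups, the sporadic groups and the Tits group.
\end{lemma}
\begin{proof}
We may assume that $A\neq1$. Here $\Out(S)$ is a $2$-group, so $e=1$ and $s$ is odd. The order of $S$ is divisible by $15$, and every element of order $3$ or $5$ is conjugate in $S$ to its inverse. This is elementary for $\Alt(n)$ with $n\geq5$, and for the other groups it is read from \cite{Atlas}. By Lemma \ref{fusion} the pairs $(3,2)$ and $(5,2)$ are active. Lemma \ref{sylow} applies to at least one of them.
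\end{proof}

\subsection{Groups of Lie type}

From now on $S$ is a group of Lie type over $\mathbb F_q$, in characteristic $\ell$, which is not isomorphic to a group in Lemma \ref{sporadic}. We regard $L_3(2)$, $U_4(2)$, $G_2(2)'$ and ${}^2G_2(3)'$ as $L_2(7)$, $B_2(3)$, $U_3(3)$ and $L_2(8)$, respectively. For the Suzuki and Ree groups $q$ is an odd power of $\ell$. Put $k=\mathbb F_{q^2}$ for the types ${}^2A_n$, ${}^2D_n$, ${}^2E_6$, put $k=\mathbb F_{q^3}$ for ${}^3D_4$, and put $k=\mathbb F_q$ otherwise.

Let $UT$ be a Borel subgroup of $S$, with $U$ a Sylow $\ell$-subgroup and $T$ a Cartan subgroup. Let $\hat T\geq T$ be the abelian group of diagonal automorphisms, and let $\Sigma$ be the group generated by the standard field and graph automorphisms. The field automorphisms form a copy of $\Aut(k)$, and for a twisted group they make up all of $\Sigma$. We need the following facts \cite[Theorems 2.5.1 and 2.5.12, Corollary 3.1.4]{GLS}.

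\begin{itemize}
\item[(L1)] The group $N_{\Aut(S)}(U)=U\hat T\Sigma$ is a soluble supplement and meets $S$ in $UT$. No nontrivial $\ell'$-element of it centralizes $U$.
\item[(L2)] The image $O$ of $\hat T$ in $\Out(S)$ is an abelian normal $\ell'$-subgroup, and $\Out(S)/O\cong\Sigma$. It has order $(n,q-\eps)$ for $L_n^\eps(q)$, has order $(3,q-\eps)$ for $E_6^\eps(q)$, and is a $2$-group otherwise.
\item[(L3)] If $S\neq D_4(q)$, then $\Sigma$ is abelian, its elements of odd order are field automorphisms, and the elements of odd order in $\Out(S)$ centralize $O_2(O)$.
\item[(L4)] If $S=D_4(q)$, then $\Out(S)$ is $\Sym(4)\times\Aut(k)$ for odd $q$ and $\Sym(3)\times\Aut(k)$ for even $q$.
\end{itemize}

It follows that $\Out(S)$ has a normal $2$-complement unless $S=D_4(q)$ with $q$ odd. Since $A\leq O^s(\Out(S))$, apart from that case we have
\begin{equation}\label{parity}
\text{if $|A|$ is even, then $s$ is odd.}
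\end{equation}

Define $Q=-q$ for the types ${}^2A_n$ and ${}^2E_6$, and $Q=|k|$ for all other types. The next lemma is a well-known consequence of the Lang--Steinberg theorem.

\begin{lemma}\label{power}
Every $\ell'$-element of $S$ is conjugate in $S$ to its $Q$th power.
\end{lemma}
\begin{proof}
Write $S=\mathbf G^F/Z(\mathbf G^F)$, where $\mathbf G$ is a simply connected simple algebraic group and $F$ is a Steinberg endomorphism. It is enough to consider a semisimple element $x\in\mathbf G^F$. It is $\mathbf G$-conjugate to an element $y$ of a maximally split torus, and $y$ is $\mathbf G$-conjugate to $F^i(y)$ for all $i$.

For ${}^2A_n$ and ${}^2E_6$ the longest element of the Weyl group takes $F(y)$ to $y^{-q}$. For the other types one of $F,F^2,F^3$ acts on the torus as the $Q$th power map. Thus $x$ and $x^Q$ are conjugate in $\mathbf G$. Since $C_{\mathbf G}(x)$ is connected, they are conjugate in $\mathbf G^F$ (see \cite[Theorems 14.16 and 21.11]{MT}).
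\end{proof}

\begin{lemma}\label{pairs}
\begin{itemize}
\item[(i)] If $S$ is not $L_2(q)$ or $L_3^\eps(q)$, then there is an active pair $(r,2)$ with $r\neq\ell$.
\item[(ii)] If $S$ is not $L_2(q)$, $B_2(q)$, ${}^2B_2(q)$ or ${}^3D_4(q)$, then there is an active pair $(r,t)$ with $r\neq\ell$ and $t$ odd.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemmas \ref{fusion} and \ref{power}, we need a prime $r\neq\ell$ dividing $|S|$ such that the order $d$ of $Q$ modulo $r$ is even in (i), and is not a power of $2$ in (ii). Each prime chosen below divides $|S|$ by the order formulae. For an integer $a$, the number $a^2+a+1$ is odd and not divisible by $9$. So, if it exceeds $3$, it has a prime divisor $r>3$, and $a$ has order $3$ modulo $r$.

(i) For $G_2(q)$ and ${}^2G_2(q)$ take $r>3$ dividing $q^2-q+1$, so that $d=6$. For ${}^3D_4(q)$ take $r$ dividing $q^4-q^2+1$, so that $d=4$. For every other group take an odd $r$ dividing $q^2+1$, so that $d\in\{2,4\}$.

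(ii) For ${}^2G_2(q)$ and ${}^2F_4(q)$ take $r>3$ dividing $q^2-q+1$, so that $d=6$. The same choice gives $d=3$ for $U_n(q)$ and ${}^2E_6(q)$ when $q>2$. For $U_n(2)$, where $n\geq5$, and for ${}^2E_6(2)$ take $r=11$, so that $d=5$. For every other group take $r>3$ dividing $q^2+q+1$, so that $d=3$.
\end{proof}

We now describe three further kinds of supplement.

\begin{lemma}\label{borel}
The supplement $M=N_{\Aut(S)}(U)$ is suitable in each of the following cases:
\begin{itemize}
\item[(i)] $p\neq\ell$, $e\geq1$, and $R_{e-1}(A)$ is not an $\ell$-group;
\item[(ii)] $e=1$, and the image of $A$ in $\Sigma$ contains a field automorphism of prime order $t$, where $t$ is odd or $t=\ell=2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $X$ be admissible. By (L1) and Lemma \ref{coprime}, if $R_i(X)$ is not an $\ell$-group, then $\ell$ divides $|R_{i+1}(X)|$. This proves (i).

In case (ii) write $|k|=q_0^t$. There is a $t$-element $x\in X$ which acts on $B/U\cong T$ as the field automorphism induced by $\lambda\mapsto\lambda^{q_0}$. A rank one subgroup of $S$ defined over $k$ gives a subgroup of $T$ isomorphic to $k^\times/Z$, on which field automorphisms act in the natural way. Here $|Z|\leq3$, and if $\ell=2$, then $Z=1$ unless $S=U_3(q)$.

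If $t$ is odd, Zsigmondy's theorem \cite{Zs} gives a prime $r$ modulo which $q_0$ has order $t$. Then $r>t\geq3$, and $x$ acts nontrivially on the Sylow $r$-subgroup of $k^\times/Z$. If $t=\ell=2$, then $x$ inverts the image in $k^\times/Z$ of the subgroup of order $q_0+1$. This image has odd order, and it is nontrivial because $q_0=q\geq4$ when $S=U_3(q)$.

In both cases $x$ acts nontrivially on $O_r(B/U)$ for some prime $r\notin\{t,\ell\}$. By Lemma \ref{coprime}, $r$ divides $|R_1(X)|$. In particular $X$ is not an $\ell$-group, so $\ell$ divides $|R_1(X)|$ as well. Hence $R_1(X)$ is not a $p$-group.
\end{proof}

\begin{lemma}\label{monomial}
Let $r$ be a prime dividing $q-\eps$. In each case below there is a soluble supplement $M$ such that $r$ divides the order of $R_i(O^s(B))$:
\begin{itemize}
\item[(i)] $S=L_3^\eps(q)$, $s$ is odd, $r\neq2$ and $i=1$;
\item[(ii)] $S=L_3^\eps(q)$, $s$ is odd, $r\neq3$ and $i=2$;
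\item[(iii)] $S=L_n^\eps(q)$ with $n\geq5$, or $S=E_6^\eps(q)$, with $r\neq2$ and $i=2$.
\end{itemize}
In particular, $M$ is suitable if $e=i$ and $p\neq r$.
\end{lemma}
\begin{proof}
Let $S=L_n^\eps(q)$. In the unitary case we write matrices with respect to an orthonormal basis. Let $D$ and $W\cong\Sym(n)$ be the images in $PGL_n^\eps(q)$ of the groups of diagonal matrices and of permutation matrices. Let $\Sigma_0$ be the abelian group generated by the entrywise Frobenius map and the inverse transpose map. It normalizes $D$ and centralizes $W$, and $\Aut(S)=SD\Sigma_0$.

Take $W_0=\Sym(3)$ if $n=3$ and $W_0=\Sym(4)$ if $n\geq5$. Then $M=DW_0\Sigma_0$ is a soluble supplement. The subgroup $B$ lies in $DW_0$ and maps onto $W_0$. Hence $Y=O^s(B)$ maps onto $O^s(W_0)$, which is $\Sym(3)$ in (i) and (ii), and contains $\Alt(4)$ in (iii).

Let $\omega$ be a primitive $r$th root of unity, and let $z\in O_r(D\cap S)$ be the image of $\diag(\omega,\omega^{-1},1,\dots,1)$. In (i), $Y$ contains a $2$-element mapping to $(1\,2)$. In (ii), $R_1(Y)$ contains a $3$-element mapping to $(1\,2\,3)$. In (iii), $R_1(Y)$ contains a $2$-element mapping to $(1\,2)(3\,4)$. In each case this is an $r'$-element which does not centralize $z$. Lemma \ref{coprime}, with $X=Y$, gives the result.

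Now let $S=E_6^\eps(q)$. Let $L$ be the derived subgroup of the standard Levi subgroup of type $A_5$ if $\eps=1$, and of type ${}^2A_5$ if $\eps=-1$. It is normalized by $\hat T\Sigma$, and $\bar L=L/Z(L)\cong L_6^\eps(q)$. Let $M_1\leq\Aut(\bar L)$ be the supplement just constructed, and let $J$ be the set of elements of $N_{\Aut(S)}(L)$ which act on $\bar L$ as elements of $M_1$.

Then $N_{\Aut(S)}(L)=LJ$, so $SJ=\Aut(S)$. The subgroup $J\cap L$ is soluble and normal in $J$, so it lies in a soluble supplement $M$. Since $J\cap L$ maps onto $M_1\cap\bar L$, the prime $r$ divides the order of $R_2(O^s(J\cap L))$, which is a subgroup of $R_2(O^s(B))$.
\end{proof}

\begin{lemma}\label{triality}
Let $S=D_4(q)$, and suppose that the image of $A$ in the group $\Sym(3)$ of diagram symmetries has order divisible by $3$. Then a suitable supplement exists.
\end{lemma}
\begin{proof}
If $q=2$ and $p=3$, Lemma \ref{borel}(i) applies. We exclude this case.

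Let $L_1,\dots,L_4\cong SL_2(q)$ be the root subgroups of rank one for the roots $e_1\pm e_2$ and $e_3\pm e_4$. These are the highest root and the three outer simple roots. The $L_i$ commute pairwise, and we put $L=L_1L_2L_3L_4$. Let $J$ be the stabilizer of the set $\{L_1,\dots,L_4\}$ in $\Aut(S)$, and let $\pi:J\to\Sym(4)$ be its action on this set. Diagonal and field automorphisms fix each $L_i$, while graph automorphisms permute three of them naturally. In particular, $SJ=\Aut(S)$.

Let $V_4$ be the normal four-subgroup of $\Sym(4)$. The Weyl group contains the element that changes the signs of $e_2$ and $e_4$, and the element that interchanges $e_1$ with $e_3$ and $e_2$ with $e_4$. Hence $V_4\leq\pi(J\cap S)$, and $\pi$ is onto. On the natural $8$-dimensional module the $L_i$ fall into two pairs according to their commutator spaces, and $J\cap S$ preserves this pairing. So $\pi(J\cap S)$ is a normal $2$-subgroup of $\Sym(4)$ and equals $V_4$. Therefore $\pi$ induces the natural map from $\Out(S)$ onto $\Sym(4)/V_4\cong\Sym(3)$.

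If $q=p=3$, let $P=L$, which is soluble. Otherwise $|SL_2(q)|$ has an odd prime divisor $r\neq p$, and we let $P$ be a Sylow $r$-subgroup of $L$. In either case $J=LN_J(P)$. The group $J/(S\cap\ker\pi)$ is soluble and $L\leq S\cap\ker\pi$. By Lemma \ref{frattini}(i), some soluble subgroup $M_0\leq N_J(P)$ maps onto $J/(S\cap\ker\pi)$. Then $M=PM_0$ is a soluble supplement with $\pi(B)=V_4$.

Let $X$ be admissible. The group $\pi(X)$ is normalized by $V_4$ and has order divisible by $3$, so it contains $\Alt(4)$. By (L4) we have $1\leq e\leq3$. If $e=3$, then $A$ maps onto $\Sym(3)$ and $\pi(X)=\Sym(4)$. In all cases $V_4\leq\pi(R_{e-1}(X))$. Hence $R_{e-1}(X)$ contains a $2$-element $x$ which permutes the $L_i$ nontrivially.

If $P$ is a Sylow $r$-subgroup, it is the direct product of the four groups $P\cap L_i$. So $x$ does not centralize $P$, and $r$ divides $|R_e(X)|$ by Lemma \ref{coprime}.

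Finally, let $q=p=3$, and suppose that $R_e(X)$ is a $3$-group. Then $R_e(X)\cap L\leq O_3(L)=1$. So $R_{e-1}(X)\cap L$ is a nilpotent normal subgroup of $L$, and it lies in $F(L)=O_2(L)$. But it contains $[L,x]$, and $x$ acts nontrivially on $L/O_2(L)\cong3^4$. This is a contradiction.
\end{proof}

\subsection{Choice of the supplement}

\begin{proof}[Proof of Proposition \ref{simple}]
By Lemmas \ref{sylow} and \ref{sporadic} we may assume that $e\geq1$ and that $S$ is as in the previous subsection. We may also assume that Lemma \ref{triality} does not apply. Thus, if $S=D_4(q)$, then $e=1$ and the elements of odd order in $A$ are field automorphisms.

\smallskip
\emph{Case 1: $p\neq\ell$.} By Lemma \ref{borel}(i) we may assume that $R_{e-1}(A)$ is an $\ell$-group. If $e\geq2$, this would be a nontrivial subgroup of the $\ell'$-group $O$. So $e=1$ and $A$ is an $\ell$-group. An element of order $\ell$ in $A$ has nontrivial image in $\Sigma$. If this image is a field automorphism, we apply Lemma \ref{borel}(ii).

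Otherwise $\ell=2$, and $S$ is untwisted of type $A_n$ ($n\geq2$), $B_2$, $D_n$, $F_4$ or $E_6$. By \eqref{parity}, $s$ is odd. Let $r_1$ be a prime dividing $q+1$. The pair $(r_1,2)$ is active by Lemmas \ref{fusion} and \ref{power}, so by Lemma \ref{sylow} we may assume that $p=r_1$. If $S\neq L_3(q)$, a prime $r_2$ dividing $q^2+1$ gives an active pair $(r_2,2)$ with $r_2\neq p$. If $S=L_3(q)$, then $q\geq4$, and we apply Lemma \ref{monomial}(i) to a prime dividing $q-1$.

\smallskip
\emph{Case 2: $p=\ell$, $e=1$ and $s=2$.} By Lemmas \ref{sylow} and \ref{pairs}(ii) we may assume that $S$ is $L_2(q)$, $B_2(q)$, ${}^2B_2(q)$ or ${}^3D_4(q)$. Then $O$ is a $2$-group, and $|A|$ is odd by \eqref{parity}. So the image of $A$ in $\Sigma$ contains a field automorphism of odd prime order, and Lemma \ref{borel}(ii) applies.

\smallskip
\emph{Case 3: $p=\ell$, $e=1$ and $s$ is odd.} By Lemmas \ref{sylow} and \ref{pairs}(i) we may assume that $S$ is $L_2(q)$ or $L_3^\eps(q)$.

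Suppose that $q\neq3$, so that $q^2-1$ has an odd prime divisor $r$. In $L_2(q)$ a Sylow $r$-subgroup is inverted by an involution, and $(r,2)$ is active. In $L_3^\eps(q)$, if $r$ divides $q+\eps$, then $Q\equiv-1\pmod r$ and again $(r,2)$ is active. If $r$ divides $q-\eps$, we apply Lemma \ref{monomial}(i).

Suppose that $q=3$, so that $A=\Out(S)$ has order $2$. Let $r=13$ if $S=L_3(3)$ and $r=7$ if $S=U_3(3)$. The normalizer $M$ in $\Aut(S)$ of a Sylow $r$-subgroup of $S$ is a Frobenius group of order $6r$ \cite{Atlas}. An admissible $X$ contains an involution, so $r$ divides $|R_1(X)|$ by Lemma \ref{coprime}.

\smallskip
\emph{Case 4: $p=\ell$ and $e\geq2$.} Now $S\neq D_4(q)$. By (L2) and (L3), $\Out(S)$ is metabelian, and it is nilpotent if $O$ is a $2$-group. Hence $e=2$, and $|O|$ has an odd prime divisor $r$. So $S$ is $E_6^\eps(q)$, or $L_n^\eps(q)$ with $r$ dividing $n$, and $r$ divides $q-\eps$. Lemma \ref{monomial}(iii) applies unless $S=L_3^\eps(q)$.

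Let $S=L_3^\eps(q)$, so that $|O|=3$. Since $A$ is not nilpotent, it contains $O$ and does not centralize it. Thus $|A|$ is even and $s$ is odd. Lemma \ref{monomial}(ii) applies unless $q-\eps$ is a power of $3$. In that case $q$ is a power of $2$ differing by one from a power of $3$, and so $S$ is $L_3(4)$ or $U_3(8)$. The second group is the exception in the statement.

Let $S=L_3(4)$, and let $M$ be the normalizer in $\Aut(S)$ of a Sylow $3$-subgroup of $S$. Then $B\cong3^2{:}Q_8$ and $M\cap PGL_3(4)\cong3^2{:}SL_2(3)$, with the natural actions \cite{Atlas}. An admissible $X$ contains $B$, because $B$ is generated by $2$-elements. Since $O\leq A$, it contains $M\cap PGL_3(4)$. Therefore $R_2(X)$ contains $3^2$ and is not a $2$-group.
\end{proof}

\section{On the generalized Fitting height}

We first show that a nonabelian layer always contributes a new layer to some soluble subgroup, whichever prime has to be avoided. The main theorems then follow by induction.

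\subsection{A nonabelian layer}

\begin{proposition}\label{layer}
Let $N\neq1$ be a normal subgroup of $G$ which is a direct product of nonabelian simple groups. Suppose that $C_G(N)=1$ and that $G/N$ is soluble. Then $\sigma_p(G)\geq h(G/N)+1$ for every prime $p$.
\end{proposition}
\begin{proof}
Write $N$ as a direct product of minimal normal subgroups $N_i$ of $G$. The subgroups $N_iC_G(N_i)$ intersect in $N$. So for some $i$ the group $G/N_iC_G(N_i)$ has the same Fitting height as $G/N$. By Lemma \ref{frattini}(ii) we may replace $G$ by $G/C_G(N_i)$ and assume that $N$ is a minimal normal subgroup.

We use the notation of Section \ref{section3} and put $e=h(A)$. Unless $S\cong U_3(8)$ and $p=e=2$, Proposition \ref{simple} provides a suitable supplement. Lemma \ref{extract} and \eqref{height} then give $\sigma_p(G)\geq j+e+1=h(\bar G)+1$.

Now let $S=U_3(8)$ and $p=e=2$. We must show that $\sigma_2(G)\geq j+3$. Write matrices with respect to an orthonormal basis, and let $\varphi$ be the automorphism of order $6$ that squares all entries. Then $\Out(S)=O\rtimes\langle\varphi\rangle$, where $O$ has order $3$ and is inverted by $\varphi$. Thus $\Out(S)$ has a normal $2$-complement, its Sylow $2$-subgroups are the conjugates of $\langle\varphi^3\rangle$, and the normalizer of $\langle\varphi^3\rangle$ is $\langle\varphi\rangle$.

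The group $Y=R_j(\bar G)$ embeds in a direct power of $\Out(S)$, so it has a normal $2$-complement $K$. Let $P$ be a Sylow $2$-subgroup of $Y$. Since $A$ is not nilpotent, the image of $P$ in $\Out(S)$ has order $2$. Changing the identification of $S$ with $U_3(8)$ if necessary, we may assume that this image is $\langle\varphi^3\rangle$.

Define $G_1$ by $G_1/N=N_{\bar G}(P)$. By the Frattini argument, $\bar G=K(G_1/N)$. Hence $G_1$ induces the same permutation group $\Pi$ as $G$, and Section \ref{section3} applies to $G_1$ with the same $j$ and $s$. Denote by $\Lambda_1$ and $A_1$ the groups $\Lambda$ and $A$ for $G_1$. Since $G_1/N$ normalizes $P$, we have $\Lambda_1\leq S\langle\varphi\rangle$. Since $KR_j(G_1/N)=Y$, the order of $A_1$ is even. As $A_1\leq O^s(\Out(S))$, it follows that $s$ is odd.

Let $B\cong PGU_3(2)\cong3^2{:}SL_2(3)$ be the image of $GU_3(2)$ in $PGU_3(8)$. The determinant of a matrix in $GU_3(2)$ is a cube root of unity, so it is also the determinant of a scalar matrix in $GU_3(8)$. Therefore $B\leq S$. The automorphism $\varphi$ normalizes $B$. The subgroup $B'\cong3^2{:}Q_8$ is generated by $2$-elements. The determinant identifies $B/B'$ with the group of cube roots of unity, so $\varphi$ inverts $B/B'$.

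Apply Lemma \ref{extract} to $G_1$ and $M=B\langle\varphi\rangle$. The resulting subgroup $X$ contains $B'$, because $s$ is odd. Since $|A_1|$ is even, $X$ contains an element $x\in B\varphi^3$. As $B$ normalizes $X$, we get $B=[B,x]B'\leq X$. Hence $R_2(X)$ contains $R_2(B)\cong3^2$ and is not a $2$-group. So $\sigma_2(G)\geq\sigma_2(G_1)\geq j+3$.
\end{proof}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem \ref{main2}]
We show that $h^*(G/O_p(G))\leq\sigma_p(G)$ by induction on $|G|$, for all primes $p$ simultaneously. By Lemma \ref{frattini}(ii) we may assume that $O_p(G)=1$ and $G\neq1$. Put $m=\sigma_p(G)$, so that $m\geq1$.

Let $U/V$ be a chief factor of $G$ which is not a $p$-group. Put $C=C_G(U/V)$ and $n=h^*(G/UC)$. We claim that $n\leq m-1$. Note that $|G/UC|<|G|$.

Suppose first that $U/V$ is an $r$-group for a prime $r\neq p$. Then $U\leq C$ and $O_r(G/C)=1$. By induction $G/C$ has a soluble subgroup $H_0$ with $h_r(H_0)\geq n$. By Lemma \ref{frattini}(i), $H_0$ is the image of a soluble subgroup $H$ of $G/V$, and we may assume that $U/V\leq H$.

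If $n\geq1$, then $R_{n-1}(H_0)$ is not an $r$-group. So $R_{n-1}(H)$ contains an $r'$-element acting nontrivially on $U/V$, and $r$ divides $|R_n(H)|$ by Lemma \ref{coprime}. If $n=0$, the same conclusion is obvious. Hence $h_p(H)\geq n+1$, and Lemma \ref{frattini}(ii) gives $m\geq n+1$.

Suppose now that $U/V$ is nonabelian. Then $N=UC/C$ is a direct product of nonabelian simple groups, and its centralizer in $G/C$ is trivial. Apply induction to $G/UC$ with a prime not dividing $|G|$. We obtain a soluble subgroup $G_1/UC$ of Fitting height at least $n$. Proposition \ref{layer} gives $\sigma_p(G_1/C)\geq n+1$, so again $m\geq n+1$. This proves the claim.

Let $D=K_{m-1}(G)$. By the claim, $D\leq UC_G(U/V)$ for every chief factor $U/V$ which is not a $p$-group. Since $F(G)$ is a $p'$-group, $D$ centralizes all chief factors below $F(G)$. It also induces inner automorphisms on every minimal normal subgroup of $G/F(G)$ contained in $F^*(G)/F(G)$, and hence on their direct product. By Lemma \ref{inner}, $D\leq F^*(G)$. Therefore $h^*(G/F^*(G))\leq m-1$, that is, $h^*(G)\leq m$.
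\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Theorem \ref{main2} with a prime not dividing $|G|$. It gives a soluble subgroup $H$ with $h(H)=h^*(G)+i$ for some $i\geq0$. The subgroup $R_i(H)$ has Fitting height exactly $h^*(G)$.
\end{proof}

\subsection{Sharpness}\label{example}

Define transitive permutation groups by $G_0=C_2$ and $G_{i+1}=(C_2\wr\Alt(5))\wr G_i$. The factors of the generalized Fitting series of $G_i$ are alternately $2$-groups and direct powers of $\Alt(5)$. There are $i+1$ of the first kind and $i$ of the second, so $h^*(G_i)=2i+1$.

Every soluble subgroup of $\Alt(5)$ lies in a copy of $\Alt(4)$ or in a dihedral group of order $6$ or $10$. Hence a soluble subgroup of a direct power of $\Alt(5)$ has a characteristic series whose factors are a $2$-group, an abelian group of odd order, and a $2$-group. After merging adjacent $2$-factors, we see that every soluble subgroup of $G_i$ has Fitting height at most $2i+1$. Thus $G_i$ has $i$ nonabelian layers, and none of its soluble subgroups has Fitting height greater than $h^*(G_i)$.

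\end{document}
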